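\documentclass{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\aleq}{\lesssim}
\newcommand{\ageq}{\gtrsim}
\newcommand{\Ds}[1]{|\nabla|^{#1}}
\newcommand{\Dels}{(-\Delta)^{s}}
\newcommand{\Duh}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title[A short proof for a cubic fractional Schr\"odinger equation]{A short proof of well-posedness for a cubic fractional Schr\"odinger equation with derivative nonlinearity}
\author{Claude}
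\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $s\in(\frac12,1)$ and $n\ge4$, Dughayshim, Reyes Farina and Schikorra solved
\[
(\ii\partial_t+\Dels)u=\big(\Ds{1-2s}|u|^2\big)\,\Ds{2s-1}u
\]
on a unit time interval for small data in $\dot H^{\frac{n-2s}{2}}(\R^n)$. We give a short, self-contained proof in physical space. It produces global solutions and also covers $n=3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This note concerns the Cauchy problem for
\begin{equation}\label{eq:pde}
(\ii\partial_t+\Dels)u=\big(\Ds{-(2s-1)}|u|^2\big)\,\Ds{2s-1}u\quad\text{in }\R^n\times\R,
\end{equation}
where $u$ is complex valued and the data lie in the scaling-critical Sobolev space. We prove

\begin{theorem}\label{th:main}
Let $s\in(\frac12,1)$ and $n\ge3$, or $s=1$ and $n\ge4$. There are $\varepsilon,C>0$, depending only on $n$ and $s$, with the following property. Whenever $\|u_0\|_{\dot H^{\frac{n-2s}{2}}(\R^n)}\le\varepsilon$, equation \eqref{eq:pde} has a solution $u\in C(\R,\dot H^{\frac{n-2s}{2}}(\R^n))$ with $u(0)=u_0$ and
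\[
\sup_{t\in\R}\|u(t)\|_{\dot H^{\frac{n-2s}{2}}(\R^n)}\le C\|u_0\|_{\dot H^{\frac{n-2s}{2}}(\R^n)}.
\]
\end{theorem}

For this solution the right-hand side of \eqref{eq:pde} is a locally integrable function, and the equation holds both in Duhamel form and in distributions. Uniqueness, Lipschitz dependence and scattering are stated in Theorem~\ref{th:full}.

Restricted to $s<1$, $n\ge4$ and $|t|<1$, Theorem~\ref{th:main} gives the main result of Dughayshim, Reyes Farina and Schikorra \cite[Theorem 1.1]{DRS}. They proposed \eqref{eq:pde} as a model for $s$-Schr\"odinger maps. Their proof adapts the spaces of \cite{IK06,IK07,BIK07}, which are sums of $X^{s,b}$-type spaces and local smoothing spaces. The later papers \cite{D25,DS26} on $s$-Schr\"odinger maps use variants of the same spaces. For $s=1$, Bejenaru \cite{B26} recently built another resolution space, starting from $V^2$.

Like \cite{DRS}, we follow the scheme of Kenig, Ponce and Vega \cite{KPV}: the factor of highest frequency is controlled by local smoothing and the others by maximal estimates. The directional norms go back to \cite{LP,IK06}, and our two bilinear estimates correspond to \cite[Lemmas 5.2, 5.3]{DRS}. The idea of working without $X^{s,b}$ structure is taken from Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT}. What makes the proof short is a different treatment of its two hard steps.

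\emph{The Duhamel term.} Up to an error, this term is a superposition of free waves cut off to half-spaces. For $s=1$ such representations are due to \cite{IK07,BIKT}. The fractional version in \cite[Lemmas 2.2, 2.3, 3.6]{DRS} comes from an approximate factorization of the symbol. We read it off the kernel $K$ of the propagator instead. If all waves move towards increasing $x_1$, then $(\ind_{t>0}-\ind_{x_1>0})K$ decays rapidly, by integration by parts.

\emph{Two high frequencies creating a low one.} In \cite[Lemma 3.8]{DRS}, following \cite{IK07,BIK07}, these interactions require a maximal estimate that is square-summed over small frequency cubes. We use the size of the potential $\Ds{1-2s}|u|^2$ itself as the maximal norm. Since the Riesz kernel is positive, the interactions are then bounded by Cauchy--Schwarz. This norm is monotone in $|u|$, so the half-space cutoffs cost nothing. For free waves it is bounded by one $TT^*$ argument on balls, a physical-space counterpart of the cube estimate.

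Thus we need no modulation decomposition, no factorization of the symbol and no frequency cubes. Beyond the standard inequalities of real analysis, the only result we quote is the classical decay of the Fourier transform of a curved surface measure.

{\bf Outline.} Section~\ref{s:prelim} defines the norms. Section~\ref{s:est} contains their elementary properties and the smoothing and maximal estimates. The linear and trilinear estimates occupy Sections~\ref{s:linear} and~\ref{s:trilinear}, and Section~\ref{s:existence} carries out the contraction argument. The two kernel bounds that we use are checked in Appendix~\ref{s:phase}.

\section{Notation, spaces and preliminaries}\label{s:prelim}
Let $n$ and $s$ be as in Theorem~\ref{th:main}. Implicit constants depend only on them. Put
\[
\beta:=2s-1,\qquad \sigma:=\frac{n-2s}{2}=\frac{n-1}{2}-\frac\beta2,\qquad \delta:=\frac{n-1}{2}-\beta .
\]
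Our assumptions give
\begin{equation}\label{eq:range}
0<\beta<n-2,\qquad 0<\delta<\sigma .
\end{equation}
We write $z=(x,t)\in\R^{n+1}$, $\jb z:=1+|z|$ and $U(t):=e^{\ii t\Dels}$. Fourier multipliers act in $x$ only. The operator $I:=\Ds{-\beta}$ is convolution with a positive multiple of $|x|^{\beta-n}$. By the Sobolev and Hardy--Littlewood--Sobolev inequalities,
\begin{equation}\label{eq:hls}
\|I(fg)\|_{L^n(\R^n)}\aleq\|f\|_{L^{n/s}}\|g\|_{L^{n/s}}\aleq\|f\|_{\dot H^\sigma}\|g\|_{\dot H^\sigma}.
\end{equation}

\subsection*{Frequency projections}
Fix a radial $\eta\in C_c^\infty(B(0,2),[0,1])$ equal to $1$ on $B(0,1)$. For $k\in\Z$ let $\Delta_{\le k}$ have the symbol $\eta(2^{-k}\xi)$, and let $\Delta_k:=\Delta_{\le k}-\Delta_{\le k-1}$. The symbol of $\Delta_k$ is supported in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$.

\subsection{Resolution spaces}
For $1\le j\le n$ and $r\in\R$ consider the hyperplane $\Pi_{j,r}:=\{(x,t)\in\R^{n+1}:x_j=r\}$, and set
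\[
\|f\|_{L^p_jL^q}:=\big\|\,\|f\|_{L^q(\Pi_{j,r})}\big\|_{L^p(\R,dr)},\qquad
\|f\|_{p,q}:=\max_{1\le j\le n}\|f\|_{L^p_jL^q}.
\]
Our smoothing norm and maximal norm are
\[
\|f\|_S:=\sup_{\|w\|_{2,\infty}\le1}\|wf\|_{L^2(\R^{n+1})},\qquad
\|f\|_M:=\big\|(I|f|^2)^{\frac12}\big\|_{2,\infty}=\big\|I|f|^2\big\|_{1,\infty}^{\frac12}.
\]
The latter is a norm because $(I|f|^2)^{\frac12}(x,t)$ is a weighted $L^2$-norm of $f(\cdot,t)$. At frequency $2^k$ we use
\[
\|f\|_{W_k}:=2^{k\sigma}\|f\|_{L^\infty_tL^2_x}+2^{k\frac{n-1}{2}}\|f\|_S+\|f\|_M .
\]
All these norms are built from weighted Lebesgue norms and suprema. Hence they are monotone in $|f|$ and satisfy Minkowski's integral inequality and Fatou's lemma. They are invariant under translations, and under permutations and reflections of $x_1,\dots,x_n$. In particular convolution with an $L^1(\R^n)$-kernel is bounded in each of them. So the $\Delta_k$ and $\Delta_{\le k}$ are uniformly bounded, and for $\alpha\in\R$
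\begin{equation}\label{eq:mult}
\|\Ds{\alpha}f\|\aleq_\alpha2^{k\alpha}\|f\|\quad\text{if $f$ has frequencies in }\{2^{k-2}\le|\xi|\le2^{k+2}\}.
\end{equation}

Solutions and right-hand sides are measured by
\[
\|u\|_W:=\Big(\sum_{k\in\Z}\|\Delta_ku\|_{W_k}^2\Big)^{\frac12},\qquad
\|F\|_N:=\Big(\sum_{k\in\Z}2^{2k\delta}\|\Delta_kF\|_{1,2}^2\Big)^{\frac12}.
\]
Let $W$ be the space of all $u\in C(\R,\dot H^\sigma)$ with $\|u\|_W<\infty$. We have $\|\bar u\|_W=\|u\|_W$ and
\begin{equation}\label{eq:energy}
\sup_t\|u(t)\|_{\dot H^\sigma}\aleq\|u\|_W .
\end{equation}
By \eqref{eq:energy} and Fatou's lemma, $W$ is complete.

\subsection{Frequencies in a half-space}
The $2n$ open half-spaces $\{\pm\xi_j>0\}$ cover $\R^n\setminus\{0\}$. Choose real functions $a_1,\dots,a_{2n}\in C_c^\infty(\R^n)$, each supported in one of them, with
\begin{equation}\label{eq:partition}
\sum_\nu a_\nu(\xi)^2=1\quad\text{for }\tfrac12\le|\xi|\le2 .
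\end{equation}
By the symmetries of our norms it is enough to study one such function $a$, supported in $\{\xi_1<0\}$. For $f\in L^2(\R^n)$ put
\[
Tf(\cdot,t):=U(t)a(D)f,\qquad K(x,t):=(2\pi)^{-n}\int_{\R^n}e^{\ii(x\cdot\xi+t|\xi|^{2s})}a(\xi)^2\,d\xi .
\]
Thus $K(\cdot,t)$ is the kernel of $U(t)a(D)^2$. By Lemma~\ref{la:kernel},
\begin{align}
|K(z)|&\aleq\jb z^{-\frac n2}&&\text{for all }z\in\R^{n+1},\label{eq:K1}\\
|K(z)|&\aleq\jb z^{-n-2}&&\text{if }tx_1\le0.\label{eq:K2}
\end{align}

\section{Estimates in the resolution spaces}\label{s:est}
We start with some consequences of the definitions.

\begin{lemma}\label{la:basic}
For all $j$ and $k$,
\begin{gather}
\|f\|_S\le\|f\|_{L^\infty_jL^2},\label{eq:S}\\
\|fg\|_{L^2}\le\|f\|_{2,\infty}\|g\|_S,\qquad
\|fg\|_{1,2}\le\|f\|_{2,\infty}\|g\|_{L^2},\qquad
\|fg\|_{1,2}\le\|f\|_{1,\infty}\|g\|_S,\label{eq:holder}\\
\|\Delta_{\le k}f\|_{L^2}\aleq2^{\frac k2}\|f\|_{1,2},\qquad
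\|\Delta_kf\|_{2,\infty}\aleq2^{k\frac\beta2}\|\Delta_kf\|_M.\label{eq:bernstein}
\end{gather}
Moreover, with $Q_m:=m+[0,1)^{n+1}$,
\begin{equation}\label{eq:cubes}
\|f\|_{W_0}^2\aleq\sum_{m\in\Z^{n+1}}\|f\|_{L^\infty(Q_m)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
H\"older's inequality gives \eqref{eq:S} and the second bound in \eqref{eq:holder}. The first bound in \eqref{eq:holder} is the definition of $S$. The third follows from the first two, since $|fg|=|f|^{\frac12}\,(|f|^{\frac12}|g|)$.

Let $\kappa_k$ be the kernel of $\Delta_{\le k}$. Its norm in $L^2_{x_1}L^1_{x_2,\dots,x_n}$ is $C2^{\frac k2}$, so Young's inequality gives the first bound in \eqref{eq:bernstein}. Also $|\kappa_{k+1}(x)|\aleq2^{k\beta}|x|^{\beta-n}$ and $\Delta_kf=\kappa_{k+1}*\Delta_kf$. By Cauchy--Schwarz,
\[
|\Delta_kf|^2\aleq|\kappa_{k+1}|*|\Delta_kf|^2\aleq2^{k\beta}I|\Delta_kf|^2,
\]
which gives the second.

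The right-hand side of \eqref{eq:cubes} bounds the integral of $|f|^2$ over almost every hyperplane $\{t=r\}$ or $\{x_1=r\}$. With \eqref{eq:S}, this handles $L^\infty_tL^2_x$ and $S$. For $M$, use $I|f|^2\le\sum_m\|f\|^2_{L^\infty(Q_m)}I\ind_{Q_m}$. Here $I\ind_{Q_m}\aleq\jb{x_j-m_j}^{\beta-n}$, which is integrable in $x_j$.
\end{proof}

\subsection{Smoothing and maximal estimates}

\begin{lemma}[Smoothing estimate]\label{la:smoothing}
For every $r\in\R$ we have $\|Tf\|_{L^2(\Pi_{1,r})}\aleq\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
Write $\xi=(\xi_1,\xi')$. The map $\xi\mapsto(\tau,\xi')$, $\tau=|\xi|^{2s}$, is injective on $\{\xi_1<0\}$. Its Jacobian $J=2s|\xi|^{2s-2}|\xi_1|$ is bounded below on $\supp a$. Make this substitution in
\[
Tf(r,x',t)=(2\pi)^{-n}\int e^{\ii(x'\cdot\xi'+t|\xi|^{2s})}e^{\ii r\xi_1}a(\xi)\hat f(\xi)\,d\xi .
\]
Plancherel's theorem in $(x',t)$ then yields $\|Tf\|^2_{L^2(\Pi_{1,r})}=(2\pi)^{-n}\int|a\hat f|^2J^{-1}\,d\xi\aleq\|f\|_{L^2}^2$.
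\end{proof}

\begin{lemma}[Maximal estimate]\label{la:maximal}
We have $\|Tf\|_M\aleq\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
Fix $j$. We claim that for every $R>0$
\begin{equation}\label{eq:balls}
\int_\R\ \sup_{(x,t)\in\Pi_{j,r}}\|Tf(\cdot,t)\|_{L^2(B(x,R))}^2\,dr\aleq\min\{R^n,R^2\}\,\|f\|_{L^2}^2 .
\end{equation}
Since $|y|^{\beta-n}=(n-\beta)\int_0^\infty\ind_{|y|<R}\,R^{\beta-n-1}\,dR$, the claim implies
\[
\big\|I|Tf|^2\big\|_{L^1_jL^\infty}\aleq\|f\|_{L^2}^2\int_0^\infty\min\{R^n,R^2\}\,R^{\beta-n-1}\,dR .
\]
The integral is finite because $0<\beta<n-2$, so the lemma follows.

The quantity under the supremum in \eqref{eq:balls} is continuous in $(x,t)$. Hence it suffices to bound $\int\|T_rf\|_{L^2}^2\,dr$, where
\[
T_r:=\ind_{B(x(r),R)}\,U(t(r))\,a(D),
\]
uniformly over all measurable choices of points $(x(r),t(r))\in\Pi_{j,r}$. The operator $T_rT_{r'}^*$ on $L^2(\R^n)$ has norm $\aleq1$. Its kernel is $K(y-y',t(r)-t(r'))$, restricted to $y\in B(x(r),R)$ and $y'\in B(x(r'),R)$. On that set $|y-y'|\ge|r-r'|-2R$. Estimating the Hilbert--Schmidt norm by \eqref{eq:K1}, we find
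\[
\|T_rT_{r'}^*\|\aleq\mu(r-r'),\qquad \mu(\rho):=\min\big\{1,\ R^n\jb{(|\rho|-2R)_+}^{-\frac n2}\big\}.
\]
As $\frac n2>1$, we have $\|\mu\|_{L^1}\aleq R^n$ for $R\le1$. For $R\ge1$ we have
\[
\|\mu\|_{L^1}\le4R+\int_\R\min\big\{1,(R^2/|\rho|)^{\frac n2}\big\}\,d\rho\aleq R^2 .
\]
For compactly supported $g\in L^2(\R,L^2(\R^n))$, Young's inequality now gives
\[
\Big\|\int T_r^*g(r)\,dr\Big\|_{L^2}^2\aleq\iint\mu(r-r')\|g(r)\|_{L^2}\|g(r')\|_{L^2}\,dr\,dr'\aleq\min\{R^n,R^2\}\int\|g(r)\|_{L^2}^2\,dr .
\]
By duality, this proves \eqref{eq:balls}.
\end{proof}

The two lemmas, \eqref{eq:S} and the unitarity of $U(t)$ show that
\begin{equation}\label{eq:free}
\|Tf\|_{W_0}\aleq\|f\|_{L^2}.
\end{equation}

\section{Linear estimates}\label{s:linear}
For $G\in L^2(\R^{n+1})$ let
\[
\Duh G(t):=\int_0^tU(t-t')G(t')\,dt',
\]
so that $\Duh G\in C(\R,L^2)$. For $\lambda=2^k$, rescale solutions by $u^\lambda:=\lambda^su(\lambda x,\lambda^{2s}t)$ and right-hand sides by $G_\lambda:=\lambda^{3s}G(\lambda x,\lambda^{2s}t)$. A change of variables gives
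\begin{equation}\label{eq:scaling}
\|u^\lambda\|_{W_k}=\|u\|_{W_0},\qquad 2^{k\delta}\|G_\lambda\|_{1,2}=\|G\|_{1,2},\qquad \Duh(G_\lambda)=(\Duh G)^\lambda .
\end{equation}
For the $S$-norm one uses here that $w\mapsto\lambda^{\frac12}w(\lambda x,\lambda^{2s}t)$ preserves $\|w\|_{2,\infty}$.

\begin{lemma}[Homogeneous estimate]\label{la:hom}
We have $\|U(t)u_0\|_W\aleq\|u_0\|_{\dot H^\sigma}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:free} to each $f=a_\nu(D)\Delta_0u_0$ and sum using \eqref{eq:partition}. This proves the bound $\|U(t)\Delta_ku_0\|_{W_k}\aleq2^{k\sigma}\|\Delta_ku_0\|_{L^2}$ for $k=0$, and scaling gives it for all $k$. Now square and sum.
\end{proof}

If $\|F\|_N<\infty$, then $\Delta_kF\in L^2(\R^{n+1})$ by \eqref{eq:bernstein}, so $\Duh\Delta_kF$ is defined.

\begin{lemma}[Inhomogeneous estimate]\label{la:inhom}
Let $F$ be a tempered distribution with $\|F\|_N<\infty$. Then $\Duh F:=\sum_k\Duh\Delta_kF$ converges in $\dot H^\sigma$, uniformly in $t$, and
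\[
\|\Duh F\|_W\aleq\|F\|_N .
\]
\end{lemma}

\begin{proof}
It is enough to show
\begin{equation}\label{eq:inhomk}
\|\Duh\Delta_kF\|_{W_k}\aleq2^{k\delta}\|\Delta_kF\|_{1,2}.
\end{equation}
Indeed, the series then converges by almost orthogonality, and $\Delta_k\Duh F=\Duh\Delta_kF$. By \eqref{eq:scaling} we may take $k=0$. By \eqref{eq:partition} we only have to estimate
\[
\Duh\,a(D)^2\Delta_0F=(\ind_{t>0}K)*(\ind_{t>0}\Delta_0F)-(\ind_{t<0}K)*(\ind_{t<0}\Delta_0F).
\]
These space-time convolutions converge absolutely at every point, since $K\in L^\infty_tL^2_x$ and the time integration is over a bounded interval. By truncation and Fatou's lemma, \eqref{eq:inhomk} therefore follows from
\begin{equation}\label{eq:retarded}
\|(\ind_{\pm t>0}K)*G\|_{W_0}\aleq\|G\|_{L^1_1L^2}\quad\text{for compactly supported }G\in L^2(\R^{n+1}).
\end{equation}
To prove this, exchange the cutoff in $t$ for a cutoff in $x_1$:
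\[
\ind_{\pm t>0}K=\ind_{\pm x_1>0}K+E .
\]
The error $E$ vanishes where $tx_1>0$. So \eqref{eq:K2} gives $|E(z)|\aleq\jb z^{-n-2}$ everywhere.

\underline{The main term.} Let $A_r:L^2(\R^n)\to L^2(\Pi_{1,r})$ be the operator $f\mapsto Tf|_{\Pi_{1,r}}$, and put $f_r:=A_r^*(G|_{\Pi_{1,r}})$. By Lemma~\ref{la:smoothing}, $\|f_r\|_{L^2}\aleq\|G\|_{L^2(\Pi_{1,r})}$. Explicitly, with $\zeta=(y,t')$,
\[
\hat f_r(\xi)=a(\xi)\int_{\Pi_{1,r}}e^{-\ii(y\cdot\xi+t'|\xi|^{2s})}G(\zeta)\,d\zeta,
\qquad\text{so}\qquad
Tf_r(z)=\int_{\Pi_{1,r}}K(z-\zeta)G(\zeta)\,d\zeta .
\]
Fubini's theorem gives
\[
(\ind_{\pm x_1>0}K)*G=\int_\R\ind_{\pm(x_1-r)>0}\,Tf_r\,dr .
\]
Multiplying by an indicator function does not increase the $W_0$-norm. By Minkowski's inequality and \eqref{eq:free}, this term has norm $\aleq\int\|f_r\|_{L^2}\,dr\aleq\|G\|_{L^1_1L^2}$.

\underline{The error term.} We have $\|E*G\|_{L^\infty(Q_m)}\aleq\sum_{m'}\jb{m-m'}^{-n-2}\|G\|_{L^1(Q_{m'})}$. Apply in turn \eqref{eq:cubes} with Young's inequality on $\Z^{n+1}$, Minkowski's inequality, and Cauchy--Schwarz on each $Q_m\cap\Pi_{1,r}$:
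\[
\|E*G\|_{W_0}\aleq\Big(\sum_m\|G\|_{L^1(Q_m)}^2\Big)^{\frac12}
\le\int_\R\Big(\sum_m\|G\|_{L^1(Q_m\cap\Pi_{1,r})}^2\Big)^{\frac12}dr
\le\|G\|_{L^1_1L^2}.
\]
This proves \eqref{eq:retarded}.
\end{proof}

\section{The trilinear estimate}\label{s:trilinear}

\begin{theorem}\label{th:trilinear}
Let $f,g,h\in W$. Then $I(fg)$ and $\Ds\beta h$ belong to $L^2_{\rm loc}(\R^{n+1})$. Their product $F$ satisfies $F=\sum_k\Delta_kF$ as a tempered distribution, and
\[
\|F\|_N=\big\|I(fg)\,\Ds\beta h\big\|_N\aleq\|f\|_W\|g\|_W\|h\|_W .
\]
\end{theorem}

By homogeneity we assume in this section that $f,g,h$ have norm at most $1$. We abbreviate $f_k=\Delta_kf$ and $f_{\le k}=\Delta_{\le k}f$, and likewise for other functions. Put
\[
V:=I(fg),\qquad c_k:=\|f_k\|_{W_k}+\|g_k\|_{W_k}+\|h_k\|_{W_k},
\]
so that $\|c\|_{\ell^2}\le3$. The definition of $W_k$, \eqref{eq:bernstein} and $\beta>0$ give
\begin{equation}\label{eq:pieces}
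\|f_k\|_M\le c_k,\qquad\|f_k\|_S\le2^{-k\frac{n-1}{2}}c_k,\qquad
\|f_k\|_{2,\infty}\aleq2^{k\frac\beta2}c_k,\qquad\|f_{\le k}\|_{2,\infty}\aleq2^{k\frac\beta2},
\end{equation}
and the same for $g$ and $h$.

We use the following telescoping identity twice. If $A_{\le l}\to A$ and $B_{\le l}\to B$ in $L^2_{\rm loc}$ as $l\to\infty$, then in $L^1_{\rm loc}$
\begin{equation}\label{eq:telescope}
AB=A_{\le k-3}B_{\le k-3}+\sum_{l\ge k-2}\big(A_{\le l}B_l+A_lB_{\le l-1}\big),
\qquad\text{and}\qquad\Delta_k(A_{\le k-3}B_{\le k-3})=0 .
\end{equation}
By \eqref{eq:hls} we have $f,g\in L^\infty_tL^{n/s}_x$ and $V\in L^\infty_tL^n_x$, so these three functions meet the convergence assumption.

\begin{lemma}\label{la:V1}
We have $\|V\|_{1,\infty}\aleq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:hls}, $V(t)$ is the limit in $L^n$ of $\sum_{|k|,|l|\le L}I(f_kg_l)(t)$ as $L\to\infty$. Hence $|V|\le\sum_{k,l}|I(f_kg_l)|$ almost everywhere.

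If $|k-l|\le2$, we use Cauchy--Schwarz in the form $|I(f_kg_l)|\le(I|f_k|^2)^{\frac12}(I|g_l|^2)^{\frac12}$. It gives
\[
\|I(f_kg_l)\|_{1,\infty}\le\|f_k\|_M\|g_l\|_M\le c_kc_l .
\]
If $l\le k-3$, then $f_kg_l$ has frequencies in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$. By \eqref{eq:mult} and \eqref{eq:pieces},
\[
\|I(f_kg_l)\|_{1,\infty}\aleq2^{-k\beta}\|f_k\|_{2,\infty}\|g_l\|_{2,\infty}\aleq2^{-(k-l)\frac\beta2}c_kc_l .
\]
The case $k\le l-3$ is symmetric. Altogether $\|V\|_{1,\infty}\aleq\sum_{k,l}2^{-|k-l|\frac\beta2}c_kc_l\aleq\|c\|_{\ell^2}^2$.
\end{proof}

\begin{lemma}\label{la:V2}
We have $2^{k(\sigma+\beta)}\|V_k\|_{L^2}\aleq d_k:=\sum_{l\ge k-2}2^{(k-l)\sigma}c_l$.
\end{lemma}

\begin{proof}
By \eqref{eq:mult}, \eqref{eq:telescope}, \eqref{eq:holder} and \eqref{eq:pieces},
\[
2^{k\beta}\|V_k\|_{L^2}\aleq\|\Delta_k(fg)\|_{L^2}
\aleq\sum_{l\ge k-2}\big(\|f_{\le l}\|_{2,\infty}\|g_l\|_S+\|f_l\|_S\|g_{\le l-1}\|_{2,\infty}\big)
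\aleq\sum_{l\ge k-2}2^{-l\sigma}c_l .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trilinear}]
Let $\psi:=\Ds\beta h$. From \eqref{eq:mult} and \eqref{eq:pieces},
\begin{equation}\label{eq:psi}
\|\psi_l\|_S\aleq2^{-l\delta}c_l,\qquad\|\psi_{\le l}\|_{2,\infty}\aleq2^{l\frac{3\beta}{2}}.
\end{equation}
Both norms control the $L^2$-norm on bounded sets. Since $\delta>0$, it follows that $\psi\in L^2_{\rm loc}$ and that $\psi_{\le l}\to\psi$ there. So \eqref{eq:telescope} applies to $F=V\psi$. By \eqref{eq:holder}, \eqref{eq:psi} and the two lemmas,
\begin{equation}\label{eq:terms}
\|V_{\le l}\psi_l+V_l\psi_{\le l-1}\|_{1,2}
\le\|V_{\le l}\|_{1,\infty}\|\psi_l\|_S+\|V_l\|_{L^2}\|\psi_{\le l-1}\|_{2,\infty}
\aleq2^{-l\delta}(c_l+d_l).
\end{equation}
Summing over $l\ge k-2$, and then using $\sigma>\delta$, we obtain
\begin{equation}\label{eq:envelope}
2^{k\delta}\|\Delta_kF\|_{1,2}\aleq\sum_{l\ge k-2}2^{(k-l)\delta}(c_l+d_l)\aleq\sum_{l\ge k-4}2^{(k-l)\delta}c_l .
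\end{equation}
Young's inequality on $\Z$ gives $\|F\|_N\aleq\|c\|_{\ell^2}\aleq1$.

Finally, \eqref{eq:telescope} and \eqref{eq:terms} show that $F=V_{\le0}\psi_{\le0}+G$ with $\|G\|_{1,2}<\infty$. The function $\psi_{\le0}$ is bounded, by Bernstein's inequality, so $V_{\le0}\psi_{\le0}\in L^\infty_tL^n_x$. Thus $F$ is tempered. As $k\to-\infty$ we have $\Delta_{\le k}(V_{\le0}\psi_{\le0})\to0$ in $L^\infty$, again by Bernstein's inequality, and $\Delta_{\le k}G\to0$ in $L^2$ by \eqref{eq:bernstein}. Hence $F=\sum_k\Delta_kF$.
\end{proof}

\section{Global existence}\label{s:existence}
Write $F(u):=I(|u|^2)\,\Ds\beta u$. In view of \eqref{eq:energy}, the next statement contains Theorem~\ref{th:main}.

\begin{theorem}\label{th:full}
There are $\varepsilon,\gamma>0$, depending only on $n$ and $s$, such that for $\|u_0\|_{\dot H^\sigma}\le\varepsilon$ there is exactly one $u\in W$ with $\|u\|_W\le\gamma$ and
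\begin{equation}\label{eq:duhamel}
u=U(t)u_0-\ii\Duh F(u).
\end{equation}
It solves \eqref{eq:pde} in distributions, takes the value $u_0$ at $t=0$, and has the following properties.
\begin{itemize}
\item (A priori bound) $\|u\|_W\aleq\|u_0\|_{\dot H^\sigma}$.
\item (Lipschitz dependence) Two such solutions satisfy $\|u-v\|_W\aleq\|u_0-v_0\|_{\dot H^\sigma}$.
\item (Scattering) $U(-t)u(t)$ converges in $\dot H^\sigma$ as $t\to\pm\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Denote the right-hand side of \eqref{eq:duhamel} by $\Gamma u$. Lemmas~\ref{la:hom} and~\ref{la:inhom} and Theorem~\ref{th:trilinear} show that $\Gamma$ maps $W$ to $W$ and that, for some $C_0=C_0(n,s)$,
\[
\|\Gamma u\|_W\le C_0\|u_0\|_{\dot H^\sigma}+C_0\|u\|_W^3,\qquad
\|\Gamma u-\Gamma v\|_W\le C_0\big(\|u\|_W^2+\|v\|_W^2\big)\|u-v\|_W .
\]
Choose $\gamma$ with $4C_0\gamma^2=1$, and put $\varepsilon:=\gamma/(2C_0)$. Then $\Gamma$ maps the closed ball of radius $\gamma$ in $W$ into itself, with Lipschitz constant at most $\frac12$. So it has exactly one fixed point there. For two data the same estimates give
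\[
\|u-v\|_W\le C_0\|u_0-v_0\|_{\dot H^\sigma}+\tfrac12\|u-v\|_W .
\]
This is the Lipschitz dependence, and the case $v_0=0$, $v=0$ is the a priori bound.

From \eqref{eq:duhamel} we get $u(0)=u_0$ and $(\ii\partial_t+\Dels)\Delta_ku=\Delta_kF(u)$ for each $k$. Sum over $|k|\le L$ and let $L\to\infty$. The sums $\sum_{|k|\le L}\Delta_ku(t)$ are bounded in $\dot H^\sigma$ and converge there to $u(t)$, so the left-hand side tends to $(\ii\partial_t+\Dels)u$ in distributions. The right-hand side tends to $F(u)$ by Theorem~\ref{th:trilinear}. Hence \eqref{eq:pde} holds.

For $0\le t_1<t_2$, Lemma~\ref{la:inhom} and \eqref{eq:energy} give
\[
\|U(-t_2)u(t_2)-U(-t_1)u(t_1)\|_{\dot H^\sigma}=\big\|\Duh\big(\ind_{t>t_1}F(u)\big)(t_2)\big\|_{\dot H^\sigma}\aleq\|\ind_{t>t_1}F(u)\|_N .
\]
This tends to $0$ as $t_1\to\infty$, by dominated convergence. Negative times are treated in the same way.
\end{proof}

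The following two remarks are not needed for Theorem~\ref{th:main}. They address the additional statements in \cite[Theorem 6.1]{DRS}.

\begin{remark}[Higher regularity]
Suppose that also $u_0\in\dot H^{\sigma+\theta}$ for some $\theta>0$. By \eqref{eq:inhomk} and \eqref{eq:envelope}, the numbers $b_k:=\|\Delta_ku\|_{W_k}$ satisfy
\[
b_k\aleq2^{k\sigma}\|\Delta_ku_0\|_{L^2}+\varepsilon^2\sum_{l\ge k-4}2^{(k-l)\delta}b_l .
\]
Multiply by $\omega_k:=\min\{2^{k\theta},L\}$, note that $\omega_k\le2^{4\theta}\omega_l$ for $l\ge k-4$, and take $\ell^2$-norms. If $\varepsilon$ is small in terms of $\theta$, the last term can be absorbed. Letting $L\to\infty$ gives $\sup_t\|u(t)\|_{\dot H^{\sigma+\theta}}\aleq_\theta\|u_0\|_{\dot H^{\sigma+\theta}}$.
\end{remark}

\begin{remark}[Other nonlinearities]
Any factor of the nonlinearity may be conjugated, since $\|\bar u\|_W=\|u\|_W$. The proof also covers finite sums of terms $\Ds{-\alpha}(fg)\,\Ds{\alpha}h$ with $-\frac\beta2<\alpha\le\beta$. Replace $V$ by $\Ds{\beta-\alpha}V$ and $\psi$ by $\Ds\alpha h$. By \eqref{eq:mult}, the bounds for $V_{\le l}$ and $V_l$ acquire the factor $2^{l(\beta-\alpha)}$, and those in \eqref{eq:psi} acquire its reciprocal. So \eqref{eq:terms} is unchanged, with a constant depending on $\alpha$. We make no claim about the endpoint $\alpha=-\frac\beta2$, which is allowed in \cite[Theorem 6.1]{DRS}.
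\end{remark}

\appendix
\section{Stationary phase}\label{s:phase}
We quote the following classical theorem \cite[Chapter VIII, \S3, Theorem 1]{Stein}. Let $\Sigma\subset\R^{n+1}$ be a smooth hypersurface with nowhere vanishing Gaussian curvature, and let $\chi\in C_c^\infty(\Sigma)$. Then the Fourier transform of $\chi$ times the surface measure of $\Sigma$ is $O(\jb z^{-\frac n2})$.

\begin{lemma}\label{la:kernel}
If $a\in C_c^\infty(\{\xi_1<0\})$, then $K$ satisfies \eqref{eq:K1} and \eqref{eq:K2}.
\end{lemma}

\begin{proof}
For $\xi\ne0$ the Hessian of $|\xi|^{2s}$ has the eigenvalues $2s|\xi|^{2s-2}$ and $2s(2s-1)|\xi|^{2s-2}$, which are nonzero. So the theorem applies to the graph $\{(\xi,|\xi|^{2s}):\xi_1<0\}$ and gives \eqref{eq:K1}.

Now let $tx_1\le0$. Since $K$ is bounded, we may assume $|z|\ge1$. The phase $\phi(\xi)=x\cdot\xi+t|\xi|^{2s}$ satisfies
\[
\partial_{\xi_1}\phi=x_1+2st|\xi|^{2s-2}\xi_1 .
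\]
Since $\xi_1<0$ on $\supp a$, these two terms cannot have opposite signs there. Hence $|\nabla\phi|\ageq|t|$ on $\supp a$. Also $|x|\le|\nabla\phi|+C|t|$, so $|\nabla\phi|\ageq|z|$. All derivatives of $\phi$ are $O(|z|)$ on $\supp a$. Therefore the vector field $X=\nabla\phi/(\ii|\nabla\phi|^2)$ and all its derivatives are $O(|z|^{-1})$ there. As $X\cdot\nabla e^{\ii\phi}=e^{\ii\phi}$, integrating by parts $n+2$ times proves \eqref{eq:K2}.
\end{proof}

\end{document}
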